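\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QB}{\overline{\mathbb{Q}}}
\newcommand{\hh}{\hat{h}}
\newcommand{\e}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\Nor}{Nor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}

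\title[Northcott numbers for canonical heights]{Northcott numbers for canonical heights and the independence of Bogomolov properties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{N\'eron--Tate height, Northcott number, Northcott property, Bogomolov property}
\subjclass[2020]{Primary 11G50; Secondary 11G10, 37P30}

\begin{document}

\begin{abstract}
We show that the Northcott numbers of the N\'eron--Tate heights on pairwise non-isogenous simple abelian varieties can be prescribed arbitrarily and simultaneously over one field of algebraic numbers.
For finitely many abelian varieties, the field can also be given the Bogomolov property for the Weil height.
This determines all implications between any two of the Bogomolov properties of the multiplicative group and of abelian varieties.
\end{abstract}

\maketitle

\section{Introduction}\label{Intro}

Let $S$ be a set equipped with a function $\mathfrak h:S\to\R_{\geq0}$.
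Its \textit{Northcott number} is
\[
\Nor_{\mathfrak h}(S):=\inf\{C>0\mid \mathfrak h(x)<C\text{ for infinitely many }x\in S\}\in[0,\infty]
\]
(see \cite{VV} and \cite{PTW}).
It quantifies two properties that go back to Bombieri and Zannier.

\begin{defn}[cf.\ \cite{BZ}]
\
\begin{enumerate}
\item The set $S$ has the \textit{Northcott property}, written (N), when $\Nor_{\mathfrak h}(S)=\infty$.
\item The set $S$ has the \textit{Bogomolov property}, written (B), when the positive values of $\mathfrak h$ are bounded away from $0$.
\end{enumerate}
\end{defn}

We mainly consider two kinds of sets.
The first is a field $L\subset\QB$ with the absolute logarithmic Weil height $h$.
The second is the group $A(L)$, where $A$ is an abelian variety over a number field $k\subset L$, with the N\'eron--Tate height $\hh$ of a symmetric ample line bundle.
The number $\Nor_{\hh}(A(L))$ depends on the line bundle, but (N) and (B) do not.

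Vidaux and Videla asked for the possible values of $\Nor_h(L)$ in \cite[Question 6]{VV}.
Pazuki, Technau, and Widmer attained each positive value up to a factor of $2$ in \cite{PTW}, and Okazaki and Sano attained it exactly in \cite{OS}.
For abelian varieties, Hultberg gave lower bounds in terms of $\Nor_h(L)$ in \cite{Hu}.
Comparisons of this kind involve an additive constant, so they neither give exact values nor detect (B).

Nevertheless, the standard examples of fields with (B) all have counterparts for N\'eron--Tate heights.
For totally real numbers, compare \cite{Sc} with \cite{Zh}.
For totally $p$-adic numbers, compare \cite{BZ} with \cite{BP}.
For abelian extensions, compare \cite{AD} with \cite{BS}.
For the torsion field of an elliptic curve over $\Q$, both statements are in \cite{Ha}.
It is known that (B) does not pass from $A(L)$ to $L$: the totally real numbers with $\sqrt{-1}$ adjoined give a counterexample, by \cite{Zh} and \cite[Section 5]{ADZ}.
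As far as we know, the following questions have remained open.

\begin{ques}\label{Q}
\
\begin{enumerate}
\item What are the possible values of $\Nor_{\hh}(A(L))$ for given $A$ and $\hh$?
\item Does (B) pass from $L$ to $A(L)$? When does it pass from one abelian variety to another?
\end{enumerate}
\end{ques}

Our first theorem answers (1). Its case $c=0$ shows that the first part of (2) has a negative answer for every $A$.

\begin{thm}\label{Answer}
Let $A\neq0$ be an abelian variety over a number field $k$ with a N\'eron--Tate height $\hh$, and let $c\geq0$.
Then there is a field $k\subset L\subset\QB$ with {\rm(B)} such that $A(L)_{\rm tors}$ is finite and $\Nor_{\hh}(A(L))=c$.
\end{thm}

In fact we can treat many abelian varieties at once.
Let $I$ be a subset of $\N=\{1,2,\ldots\}$, possibly empty.
For $i\in I$, let $A_i\neq0$ be an abelian variety over $k$ with a N\'eron--Tate height $\hh_i$.
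Let $k^*/k$ be a finite Galois extension, and assume that
\begin{equation}\label{orth}
\Hom_k(A_i,A_j)=0\quad\text{and}\quad\Hom_{k^*}(A_i,A_j)=\Hom_{\QB}(A_i,A_j)\qquad(i\neq j).
\end{equation}
For finite $I$, the second condition holds as soon as $k^*$ is large enough.
For arbitrary $I$, both conditions hold if the $A_i$ are simple and pairwise non-isogenous over $\QB$.

\begin{thm}\label{main}
Assume \eqref{orth}, and let $c_i\in[0,\infty]$ for $i\in I$.
Then there is a field $k\subset L\subset\QB$ with $L\cap k^*=k$ that has the following properties.
\begin{enumerate}
\item For every $i\in I$, the group $A_i(L)_{\rm tors}$ is finite and $\Nor_{\hh_i}(A_i(L))=c_i$.
\item If $A'$ is an abelian variety over $L$ with $\Hom_{\QB}(A_i,A')=0$ for all $i\in I$, then $A'(L)$ has {\rm(N)}.
\end{enumerate}
If $I$ is finite, there is $\kappa>0$, depending only on $k$ and the $A_i$, such that for any given $c_0\in[0,\kappa]$ we can require the following as well.
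\begin{enumerate}
\item[(3)] The field $L$ contains finitely many roots of unity and $\Nor_h(L)=c_0$.
\end{enumerate}
\end{thm}

Theorem \ref{Answer} is the case $I=\{1\}$ and $c_0=\kappa$.

\begin{rem}
Some upper bound for $c_0$ is necessary once one of the $c_i$ is finite (Lemma \ref{compare}).
At the other extreme, the case $I=\emptyset$ and $c_0=0$ gives a field without (B) over which every abelian variety has (N).
\end{rem}

The rest of Question \ref{Q} is answered as follows.

\begin{cor}\label{Impl}
For abelian varieties $A$ and $A'$ over $k$, the following are equivalent, where $L$ runs over the fields between $k$ and $\QB$.
\begin{enumerate}
\item Every $k$-simple factor of $A'$ is $k$-isogenous to a factor of $A$.
\item Whenever $A(L)$ has {\rm(B)}, so does $A'(L)$.
\item Whenever $A(L)$ has {\rm(N)}, so does $A'(L)$.
\item Whenever $A(L)$ has {\rm(N)}, the group $A'(L)$ has {\rm(B)}.
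\end{enumerate}
\end{cor}

A further application is to finite extensions.
Dvornicich and Zannier proved in \cite[Theorem 2.1]{DZ} that a finite extension of a field with (N) again has (N).
On an elliptic curve, even (B) can be lost, and this can happen in any given extension.

\begin{prop}\label{Ext}
Let $E$ be an elliptic curve over $k$ with $\End_{\QB}(E)=\Z$, and let $k'\neq k$ be a finite extension of $k$.
Then there is a field $k\subset L\subset\QB$ such that $E(L)$ has {\rm(N)} and $E(Lk')$ does not have {\rm(B)}.
\end{prop}

\subsection*{Outline of this paper}
Section \ref{Pre} records the elementary comparisons between heights and deduces Corollary \ref{Impl} and Proposition \ref{Ext} from Theorem \ref{main}.
Section \ref{Lower} contains the two main tools.
Theorem \ref{Spec} describes the elements of bounded height in certain number fields built from radicals, and Proposition \ref{Gap} bounds their Weil heights from below.
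In Section \ref{Tower}, we stack these number fields into a tower and prove Theorem \ref{main}; related work and some open problems are discussed afterwards.
Section \ref{Dyn} treats the canonical height of a rational map.

\section{Implications among (N) and (B)}\label{Pre}

We use the standard facts on heights and abelian varieties in \cite{BG} freely.
In particular, for a homomorphism $\varphi:A'\to A$ there is a constant $C$ with $\hh(\varphi(P))\leq C\hh'(P)$ for all $P\in A'(\QB)$.

\begin{lem}\label{compare}
Let $A$ be an abelian variety over $k$, and let $k\subset L\subset\QB$.
\begin{enumerate}
\item There are $a,b>0$, independent of $L$, with $\Nor_h(L)\leq a\Nor_{\hh}(A(L))+b$.
\item Suppose that there is a $k$-homomorphism $A'\to A^m$ with finite kernel. If $A(L)$ has {\rm(N)} or {\rm(B)}, then $A'(L)$ has the same property.
\end{enumerate}
\end{lem}

\begin{proof}
Embed $A$ in a projective space over $k$, so that $h\leq a\hh+b$ on $A(\QB)$.
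Infinitely many points of $A(L)$ have infinitely many coordinate ratios, and these lie in $L$.
This gives (1).
For (2), both properties pass from $A(L)$ to $A(L)^m$.
The map $A'(L)\to A(L)^m$ has finite fibers, sends non-torsion points to non-torsion points, and increases heights by at most a constant factor.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Impl}]
By Poincar\'e's reducibility theorem and Lemma \ref{compare}, condition (1) implies (2) and (3).
Each of these implies (4).
If (1) fails, then $A'$ contains a $k$-simple abelian subvariety $A_2\neq0$ with $\Hom_k(A_2,A)=0$, and hence $\Hom_k(A,A_2)=0$.
Apply Theorem \ref{main} with $c_2=0$, and with $A_1=A$ and $c_1=\infty$ if $A\neq0$.
The resulting field violates (4).
\end{proof}

\begin{proof}[Proof of Proposition \ref{Ext}]
Let $W$ be the Weil restriction of $E_{k'}$ to $k$.
We have $\dim W\geq2$ and $\Hom_k(E,W)=\End_{k'}(E)=\Z$.
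So $W$ contains a $k$-simple abelian subvariety $A_2\neq0$ that is not $k$-isogenous to $E$.
Apply Theorem \ref{main} with $A_1=E$, $c_1=\infty$, $c_2=0$, and $k^*\supset k'$.
Then $E(L)$ has (N), and $W(L)$ has non-torsion points of arbitrarily small height.
Since $L$ and $k'$ are linearly disjoint over $k$, the projection $W_{k'}\to E_{k'}$ induces an isomorphism $W(L)\to E(Lk')$.
Hence $E(Lk')$ has such points as well.
\end{proof}

\section{Lower bounds for heights in radical extensions}\label{Lower}

For a place $v$ of a number field $F$, the absolute value $|\cdot|_v$ extends a standard one on $\Q$, and $n_v:=[F_v:\Q_v]/[F:\Q]$.
Thus $h(x_1:\cdots:x_w)=\sum_vn_v\log\max_j|x_j|_v$.

\subsection{Pure radicals}

The next lemma is a version of Silverman's inequality \cite[Theorem 2]{Si} for subspaces of a radical extension.
The determinant argument follows \cite{RT} and \cite[Section 2]{Wi2}.
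Radicals of a quotient of two primes, for which Silverman's inequality is asymptotically sharp, were used to compute Northcott numbers in \cite{OS}; see also \cite{RT} and \cite{Ru}.

\begin{lem}\label{Silv}
Let $p\neq q$ be primes that are unramified in a number field $K$, and let $\vartheta^d=p/q$.
If $x_1,\ldots,x_w\in K(\vartheta)$ are linearly independent over $K$, then
\[
h(x_1:\cdots:x_w)\geq\frac{w-1}{2d}\log(pq)-\frac12\log w.
\]
\end{lem}

\begin{proof}
Choose $K$-embeddings $\sigma_1,\ldots,\sigma_w$ of $K(\vartheta)$ into its Galois closure $F$ such that $\Delta:=\det(\sigma_ix_j)\neq0$.
For each place $v$ of $F$, we have
\begin{equation}\label{Had}
|\Delta|_v\leq\epsilon_v\prod_{i=1}^w\max_j|\sigma_ix_j|_v,
\end{equation}
where $\epsilon_v=w^{w/2}$ if $v$ is archimedean and $\epsilon_v=1$ otherwise.

Let $v\mid p$, and let $u$ be the place of $K$ below $v$.
The polynomial $T^d-p/q$ is Eisenstein at $u$.
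Hence $|\cdot|_u$ has a unique extension $|\cdot|$ to $K(\vartheta)$, with the same residue field and with value group $p^{\Z/d}$.
In particular, $|\sigma_ix|_v=|x|$ for all $i$.
Reorder the $x_j$ so that $|x_1|$ is maximal.
By subtracting $u$-integral multiples of $x_1$, we can make all the other elements strictly smaller than $x_1$.
Repeat this with the remaining $w-1$ elements, and so on.
These operations change $\Delta$ at most by a sign, and they produce $y_1,\ldots,y_w$ with $|y_j|\leq p^{-(j-1)/d}|x_1|$.
So \eqref{Had} holds with $\epsilon_v=p^{-w(w-1)/(2d)}$.
Using $1/\vartheta$, we get the corresponding bound for $v\mid q$.
The product formula now gives
\[
0\leq w\,h(x_1:\cdots:x_w)+\frac w2\log w-\frac{w(w-1)}{2d}\log(pq).\qedhere
\]
\end{proof}

Fix an integer $g\geq0$ and a real number $\tau>0$.
For $d\in\N$, let $p_1<q_1<\cdots<p_g<q_g$ be the first $2g$ primes larger than $e^{\tau d}$, and set
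\[
\theta_d=(\theta_{d,1},\ldots,\theta_{d,g}),\qquad\theta_{d,j}:=(p_j/q_j)^{1/d}.
\]
By Bertrand's postulate, both $(\log p_j)/d$ and $h(\theta_{d,j})=(\log q_j)/d$ tend to $\tau$ as $d\to\infty$.
The words ``for large $d$'' will refer to a threshold that may depend on all the data fixed beforehand.

Let $K$ be a number field.
For large $d$, the primes $p_j$ and $q_j$ exceed $d$ and are unramified in $K$.
They are then unramified in $K_{d,j}:=K(\theta_{d,i}\mid i\neq j)$.
It follows that $[K(\theta_d):K]=d^g$, and that the $K$-conjugates of $\theta_d$ form the set $\theta_d\cdot\mu_d^g$, where $\mu_d$ is the group of $d$-th roots of unity.
In particular, a fixed non-zero polynomial in $K[t]=K[t_1,\ldots,t_g]$ does not vanish at $\theta_d$ for large $d$.

For $f=U/V\in K(t)^\times$ with coprime $U,V\in K[t]$, we write $\deg_jf$ for the larger of the degrees of $U$ and $V$ in $t_j$.

\begin{prop}\label{Pade}
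\
\begin{enumerate}
\item For each $C>0$, there is a finite set $\cF\subset K(t)$ such that, for large $d$, every $\alpha\in K(\theta_d)$ with $h(\alpha)\leq C$ equals $f(\theta_d)$ for some $f\in\cF$.
\item For $f\in K(t)^\times$ and $1\leq j\leq g$, we have $\liminf_{d\to\infty}h(f(\theta_d))\geq\tau\deg_jf$.
\end{enumerate}
\end{prop}

\begin{proof}
Fix $j$ and $m\geq1$, and put $\vartheta:=\theta_{d,j}$.
For $\alpha\in K(\theta_d)$, the vector
\[
x:=(1,\vartheta,\ldots,\vartheta^{m-1},\alpha,\alpha\vartheta,\ldots,\alpha\vartheta^{m-1})
\]
has projective height $(m-1)h(\vartheta)+h(\alpha)$.
If its entries are linearly independent over $K_{d,j}$, then Lemma \ref{Silv} with $w=2m$ gives
\begin{equation}\label{key}
h(\alpha)\geq m\tau-\frac12\log(2m)-o(1)
\end{equation}
as $d\to\infty$, where the error term does not depend on $\alpha$.

(1) We argue by induction on $g$. The case $g=0$ is Northcott's theorem.
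Take $j=g$, and fix $m$ with $m\tau-\frac12\log(2m)>C$.
Let $d$ be large and $h(\alpha)\leq C$.
We may assume that $\alpha\neq0$.
By \eqref{key}, the entries of $x$ are linearly dependent over $K_{d,g}$.

Take a minimal dependent subfamily, say of size $s+1$.
There are $s$ embeddings over $K_{d,g}$ whose values on this subfamily form a matrix of rank $s$.
The linear relation is proportional to the vector of signed $s\times s$ minors of this matrix.
Its projective height is therefore at most $s\,h(x)+\log s!$, which is bounded by some $C'$ independent of $d$ and $\alpha$.
Normalizing one coefficient to be $1$, we obtain
\[
u(\vartheta)+\alpha v(\vartheta)=0,
\]
where $u,v\in K_{d,g}[T]$ are not both zero, have degree less than $m$, and have coefficients of height at most $C'$.
Since $\vartheta$ has degree $d\geq m$ over $K_{d,g}$, we have $v\neq0$ and $v(\vartheta)\neq0$.
By the induction hypothesis, the coefficients of $u$ and $v$ are values at $(\theta_{d,1},\ldots,\theta_{d,g-1})$ of functions in a fixed finite set.
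Thus $\alpha=-u(\vartheta)/v(\vartheta)$ is the value at $\theta_d$ of a function in a fixed finite set.

(2) We may assume that $m:=\deg_jf\geq1$. Write $f=U/V$ with $U$ and $V$ coprime.
Substituting $\theta_{d,i}$ for $t_i$ when $i\neq j$, we get $U_d,V_d\in K_{d,j}[t_j]$.
For large $d$, the leading coefficients and the resultant of $U$ and $V$ with respect to $t_j$ stay non-zero.
So $U_d$ and $V_d$ are non-zero and coprime, and one of them has degree $m$.

A linear relation among the entries of $x$ for $\alpha=f(\theta_d)$ gives polynomials $u,v$ of degree less than $m$ such that $uV_d+vU_d$ vanishes at $\vartheta$.
If $d\geq2m$, then $uV_d+vU_d=0$.
Hence $U_d\mid u$ and $V_d\mid v$, which forces $u=v=0$.
Thus \eqref{key} applies.
Applying the result to $f^s$, we get
\[
\liminf_{d\to\infty}h(f(\theta_d))\geq m\tau-\frac{\log(2sm)}{2s}
\]
for every $s\in\N$, and we let $s\to\infty$.
\end{proof}

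\subsection{Points above the radicals}

We regard $\theta_d$ as the point $(1:\theta_d)$ of $\PP^g$, where now $g\geq1$.

\begin{thm}\label{Spec}
Let $X$ be a smooth geometrically integral variety of dimension $g$ over $K$, and let $\pi:X\to\PP^g$ be a finite $K$-morphism of degree $r$.
For each $d$, choose $P_d\in X(\QB)$ with $\pi(P_d)=\theta_d$.
\begin{enumerate}
\item A fixed proper closed subset of $X$ does not contain $P_d$ for large $d$.
\item For each $C>0$, there is a finite set $\cF\subset K(X)$ such that, for large $d$, every $\alpha\in K(P_d)$ with $h(\alpha)\leq C$ equals $f(P_d)$ for some $f\in\cF$.
\item Let $K^*/K$ be finite. For large $d$, we have $[K^*(P_d):K^*]=rd^g$. In particular, $K(P_d)$ and $K^*$ are linearly disjoint over $K$, and all points of $\pi^{-1}(\theta_d)$ are conjugate over $K^*$.
\item If $f\in K(X)$ has a pole of order at least $n\geq1$ along a prime divisor, then
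\[
\liminf_{d\to\infty}h(f(P_d))\geq\frac{n\tau}{gr^2}-\log2.
\]
\item Let $A'$ be an abelian variety over $K$ with a N\'eron--Tate height, and let $C>0$. There is a finite set $\Phi$ of $K$-morphisms $X\to A'$ such that, for large $d$, every point of $A'(K(P_d))$ of height at most $C$ equals $\varphi(P_d)$ for some $\varphi\in\Phi$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) The image of the subset under $\pi$ lies in a hypersurface.

(2) Write $K(X)=K(t)(y)$.
There is a dense affine open subset $U$ of affine $g$-space over which $\pi$ is \'etale and such that $\pi^{-1}(U)$ has coordinate ring $\cO(U)[y]$.
For large $d$, we have $\theta_d\in U$, so that $y_d:=y(P_d)$ generates $K(P_d)$ over $K(\theta_d)$.
Let $s\leq r$ be its degree over that field.
The heights $h(y_d)$ are bounded, because the $h(\theta_{d,j})$ are.
Write $\alpha=\sum_{i<s}b_iy_d^i$ with $b_i\in K(\theta_d)$.
Cramer's rule expresses $b_i$ through the conjugates of $\alpha$ and $y_d$ over $K(\theta_d)$.
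So $h(b_i)$ is bounded independently of $d$ and $\alpha$, and Proposition \ref{Pade} (1) applies to the $b_i$.

(3) The hypotheses are preserved by extension of $K$, so it suffices to prove the degree formula for $K^*=K$.
Suppose that $s<r$, and apply the preceding argument to $\alpha=y_d^s$.
Then $P_d$ is a zero of $y^s-\sum_{i<s}f_i(t)y^i$, with the $f_i$ in a fixed finite set.
These are finitely many non-zero functions on $X$, so (1) excludes this for large $d$.
Hence $s=r$, and the $r$ conjugates of $P_d$ over $K(\theta_d)$ fill the fiber.

(4) Let $Y$ be the prime divisor, and let $T^r+a_1T^{r-1}+\cdots+a_r$ be the characteristic polynomial of $f$ over $K(t)$.
Since $f$ is a root, some $i\geq1$ satisfies $\ord_Y(a_i)\leq i\ord_Y(f)\leq-n$.
The ramification index of $Y$ over the prime divisor $\pi(Y)$ is at most $r$.
So $a_i$ has a pole of order at least $n/r$ along $\pi(Y)$.
Its numerator or denominator then has total degree at least $n/r$, whence $\deg_ja_i\geq n/(gr)$ for some $j$.

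For large $d$, the number $\pm a_i(\theta_d)$ is an elementary symmetric function of the values of $f$ on $\pi^{-1}(\theta_d)$.
These are conjugates of $f(P_d)$ by (3).
Hence $h(a_i(\theta_d))\leq r\,h(f(P_d))+r\log2$, and the claim follows from Proposition \ref{Pade} (2).

(5) Embed $A'$ in $\PP^m$ over $K$.
The points in question have homogeneous coordinates in $K(P_d)$ of bounded height.
By (2), they have the form $(f_0(P_d):\cdots:f_m(P_d))$, with $(f_0,\ldots,f_m)$ in a fixed finite set of non-zero tuples.
By (1), a tuple that does not satisfy the equations of $A'$ identically gives no point of $A'$ for large $d$.
The other tuples define rational maps from $X$ to $A'$.
A rational map from a smooth variety to an abelian variety is a morphism.
\end{proof}

\subsection{Weil heights of functions on an abelian variety}\label{GapSec}

Let $A$ be an abelian variety of dimension $g\geq1$ over $k$.
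Projective Noether normalization for $A/\{\pm1\}$ gives a finite $k$-morphism $\pi:A\to\PP^g$ with $\pi(-x)=\pi(x)$.
We fix such a morphism and set
\[
\pi_N:=\pi\circ[N],\qquad r_N:=\deg\pi_N\qquad(N\in\N).
\]
The bound in Theorem \ref{Spec} (4) for $\pi_N$ deteriorates as $N$ grows.
Our aim here is a bound that survives when $N$ is multiplied by a large power of a suitable prime.

\begin{lem}\label{Gen}
For every sufficiently large prime $\ell$, the group $A[\ell]$ is generated by the points that reduce to $0$ at some place of $k(A[\ell])$ above $\ell$.
\end{lem}

\begin{proof}
We use two facts about the stable Faltings height $h_F$.
First, if an isogeny $A'\to A$ of semistable abelian varieties over a number field is \'etale on N\'eron models, then $h_F(A)-h_F(A')$ is half the logarithm of its degree \cite[Lemma 5]{Fa}.
Second, by a theorem of Bost, $h_F$ is bounded from below in terms of the dimension alone (see \cite[Appendice]{GR}).

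We may assume that $A$ has good reduction above $\ell$.
Let $G$ be the subgroup generated by the points in the statement, and work over a finite extension of $k(A[\ell])$ over which $A$ is semistable.
Over the completed local ring at a place above $\ell$, the closure of $G$ contains the connected component of the finite flat group scheme of $\ell$-torsion.
So the isogeny $A/G\to A/A[\ell]\cong A$ is \'etale there.
It is \'etale at the other places because its degree is a power of $\ell$.
Thus $h_F(A/G)=h_F(A)-\frac12\log[A[\ell]:G]$.
For large $\ell$, the lower bound for $h_F$ forces $G=A[\ell]$.
\end{proof}

Fix a prime $\ell\geq3$ as in Lemma \ref{Gen}, so large that $A$ has good reduction above $\ell$ and $\pi$ extends there to a morphism from the abelian scheme to $\PP^g$.
Set
\[
\nu:=[k(A[\ell]):\Q],\qquad\kappa(A):=\frac{\log(\ell/2)}{8\ell^\nu}.
\]
The proof below uses the congruence method of \cite{AD}, with the passage to $\ell$-th powers as in \cite{ADZ}.
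Translation by torsion points that are $\ell$-adically close to the origin is also used for the effective Bogomolov problem (see \cite{Ga}).

\begin{prop}\label{Gap}
Let $N=M\ell^e$ with $M\in\N$ and $e\geq0$, and let $\tau\geq2gr_M^2$.
Choose $P_d\in A(\QB)$ with $\pi_N(P_d)=\theta_d$.
Then every non-constant $f\in\QB(A)$ satisfies
\[
\liminf_{d\to\infty,\ \ell\nmid d}h(f(P_d))\geq2\kappa(A).
\]
\end{prop}

\begin{proof}
Let $K\supset k(A[\ell N])$ be a number field over which $f$ is defined.
Let $H\subset A(\QB)$ be the group of translations that preserve $\dv f$.
For $S\in H$, the quotient $f(x+S)/f(x)$ is a constant $\chi(S)$, and $\chi$ is a character of $H$.

\smallskip
\textit{Case 1: $A[\ell^e]\subset H$.}
Put $n:=\ell^e$.
Then $f^n$ is invariant under $A[n]$, so $f^n=F\circ[n]$ for a non-constant $F\in K(A)$.
Since $[n]$ is \'etale, the order of every pole of $F$ is divisible by $n$.
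We have $\pi_M(nP_d)=\theta_d$.
Theorem \ref{Spec} (4) for $\pi_M$ therefore gives
\[
n\liminf_{d\to\infty}h(f(P_d))=\liminf_{d\to\infty}h(F(nP_d))\geq2n-\log2\geq n.
\]
This suffices, since $2\kappa(A)<1$.

\smallskip
\textit{Case 2: $A[\ell^e]\not\subset H$.}
Let $n$ be the largest power of $\ell$ with $A[n]\subset H$.
Then $n\ell$ divides $N$, and $nH$ does not contain $A[\ell]$.
By Lemma \ref{Gen}, there is $Q\in A[\ell]\setminus nH$ that reduces to $0$ at a place $u\mid\ell$ of $k(A[\ell])$.
Choose $T$ with $nT=Q$.
Then $T\in A[N]\setminus H$.

The function $f(x+T)/f(x)$ is invariant under $A[n]$, because the values of $\chi$ cancel.
So it equals $w(nx)$ for some $w\in K(A)^\times$.
Setting $G(x):=w(x+Q)/w(x)$, we have
\begin{equation}\label{second}
G(nx)=\frac{f(x+2T)f(x)}{f(x+T)^2}.
\end{equation}
Let $\sigma$ denote the pull-back of divisors under translation by $T$.
The divisor of \eqref{second} is $(\sigma-1)^2\dv f$.
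If it were zero, we would get $0=(\sigma^N-1)\dv f=N(\sigma-1)\dv f$, contrary to $T\notin H$.
Hence $G$ is not constant.

For large $d$, the points $P_d$, $P_d+T$, and $P_d+2T$ are conjugate over $K$ by Theorem \ref{Spec} (3).
Thus $\beta_d:=G(nP_d)$ satisfies
\begin{equation}\label{four}
h(\beta_d)\leq4h(f(P_d)).
\end{equation}

We next show that $\beta_d$ is close to $1$ at most places above $u$.
Let $\varpi$ be a uniformizer at $u$, and put $\rho:=|\varpi|_u$.
Let $v\mid u$ be a place of $K$, and let $\cA$ be the abelian scheme extending $A$ over the valuation ring of $v$.
The local ring $\cO$ of $\cA$ at the generic point of the special fiber is a discrete valuation ring with a uniformizer in $K$.
After multiplying $w$ by a constant, which does not change $G$, we have $w\in\cO^\times$.
Translation by $Q$ is an automorphism of $\cA$ that is the identity modulo $\varpi$.
Hence $G\in1+\varpi\cO$.
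So there is a proper closed subset $Z$ of the special fiber such that $|G(R)-1|_v\leq\rho$ for every $R\in A(\overline{K_v})$ whose reduction is not in $Z$.

The image of $Z$ under $\pi_{N/n}$ lies in a hypersurface over the residue field, say of degree $D$.
Let $R$ run over the images of $nP_d$ under the $K$-embeddings $K(P_d)\to\overline{K_v}$.
Then $\pi_{N/n}(R)$ takes each value in $\theta_d\cdot\mu_d^g$ equally often.
For large $d$ prime to $\ell$, these values have distinct reductions, which form a product of $g$ sets of $d$ elements.
At most $Dd^{g-1}$ of them lie on the hypersurface.
So the inequality $|G(R)-1|_v\leq\rho$ fails for a proportion at most $D/d$ of the embeddings.
Summing over $v\mid u$, we see that the places $v'\mid u$ of $K(P_d)$ with $|\beta_d-1|_{v'}\leq\rho$ have total weight $\sum n_{v'}\geq n_u-o(1)$.

Since $\rho\geq1/\ell$, the inequality $|\beta-1|_{v'}\leq\rho$ implies $|\beta^\ell-1|_{v'}\leq\rho|\beta-1|_{v'}$.
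So $|\beta_d^{\ell^\nu}-1|_{v'}\leq\rho^\nu$ at all these places.
For large $d$, we have $\beta_d^{\ell^\nu}\neq1$ by Theorem \ref{Spec} (1).
As $n_u\log(1/\rho)\geq(\log\ell)/\nu$, we conclude that
\[
\ell^\nu h(\beta_d)+\log2\geq h(\beta_d^{\ell^\nu}-1)\geq\log\ell-o(1).
\]
Together with \eqref{four}, this proves the proposition.
\end{proof}

\section{Prescribing Northcott numbers}\label{Tower}

\subsection{Proof of Theorem \ref{main}}

For an extension $K'/K$ of number fields and an abelian variety $A$ over $K$ with a given N\'eron--Tate height $\hh$, we set
\begin{align*}
\delta(K'/K)&:=\inf\{h(\alpha)\mid\alpha\in K'\setminus K\},\\
\delta_A(K'/K)&:=\inf\{\hh(P)\mid P\in A(K')\setminus A(K)\},
\end{align*}
where the infimum of the empty set is $\infty$.
The next two propositions supply the steps of our tower.
In both of them, $K^*/K$ is an extension of number fields containing $k$, the numbers $c$, $\e$, and $C$ are positive, and $\cS$ is a finite set of abelian varieties over $K$ with given N\'eron--Tate heights.

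\begin{prop}\label{StepG}
There is a finite extension $K'/K$, linearly disjoint from $K^*$, such that
\begin{enumerate}
\item $|\delta(K'/K)-c|\leq\e$, and
\item $\delta_{A'}(K'/K)\geq C$ for all $A'\in\cS$.
\end{enumerate}
\end{prop}

\begin{proof}
Take $g=1$, $\tau=c$, and $K'=K(\theta_d)$ with $d$ large.
By Proposition \ref{Pade}, the elements of $K'\setminus K$ of height at most $c$ are values of finitely many fixed non-constant functions, and so have height at least $c-\e$.
Since $h(\theta_d)\to c$, we get (1).
Now apply Theorem \ref{Spec} to the identity of $\PP^1$.
Part (3) gives the linear disjointness.
Part (5) gives (2), because a morphism from $\PP^1$ to an abelian variety is constant.
\end{proof}

\begin{prop}\label{StepA}
Let $A$, $\pi$, $\ell$, and $\kappa(A)$ be as in Section \ref{GapSec}, and let $\hh$ be a N\'eron--Tate height on $A$.
There is a finite extension $K'/K$, linearly disjoint from $K^*$, such that
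\begin{enumerate}
\item $|\delta_A(K'/K)-c|\leq\e$,
\item $\delta_{A'}(K'/K)\geq C$ for all $A'\in\cS$ with $\Hom_K(A,A')=0$, and
\item $\delta(K'/K)\geq\kappa(A)$.
\end{enumerate}
\end{prop}

\begin{proof}
We first let $\tau>0$ be arbitrary, and choose $R_d\in A(\QB)$ with $\pi(R_d)=\theta_d$.
Since $\pi$ is finite, the heights $\hh(R_d)$ are bounded.
A diagonal argument gives an infinite set $\mathcal D$ of integers prime to $\ell$ such that
\[
\lambda(\varphi):=\lim_{d\in\mathcal D}\hh(\varphi(R_d))
\]
exists for every $\varphi\in\End_K(A)$.
Set $\lambda:=\inf_{\varphi\neq0}\lambda(\varphi)$.

Fix a projective embedding of $A$ over $k$.
If $\varphi\neq0$, then some ratio of coordinates of $\varphi$ is a non-constant function $f$ on $A$, and $h(\varphi(R_d))\geq h(f(R_d))$ for large $d$.
Theorem \ref{Spec} (4) with $n=1$ shows that
\begin{equation}\label{lambda}
\lambda\geq a\tau-b,
\end{equation}
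where $a,b>0$ do not depend on $\tau$ or $\mathcal D$.

We now choose the parameters.
Fix $M_0\in\N$ with $c(1+1/M_0)^2<c+\e$.
Then fix $\tau$ so large that $a\tau-b\geq cM_0^2$ and that $\tau\geq2gr_M^2$ for all $M\leq\ell M_0$.
Let $R_d$, $\mathcal D$, and $\lambda$ correspond to this $\tau$.
By \eqref{lambda}, there is an integer $e\geq0$ with $M_0\leq\ell^{-e}\sqrt{\lambda/c}<\ell M_0$.
Set $M:=\lfloor\ell^{-e}\sqrt{\lambda/c}\rfloor$ and $N:=M\ell^e$.
Then
\begin{equation}\label{calib}
c\leq\lambda/N^2<c+\e.
\end{equation}
Choose $P_d$ with $NP_d=R_d$, so that $\pi_N(P_d)=\theta_d$.
We claim that $K':=K(P_d)$ works for large $d\in\mathcal D$.
From now on, Theorem \ref{Spec} is applied to $\pi_N$.
Its part (3) gives the linear disjointness.
Recall also that a $K$-morphism between abelian varieties is a $K$-homomorphism followed by translation by a $K$-point.

(1) By Theorem \ref{Spec} (5), a point of $A(K')\setminus A(K)$ of height at most $c$ has the form $\varphi(P_d)+S$.
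Here $(\varphi,S)$ lies in a fixed finite subset of $\End_K(A)\times A(K)$, and $\varphi\neq0$.
Since $\pi_N(-P_d)=\theta_d$, the point $-P_d$ is conjugate to $P_d$ over $K$.
So $\varphi(P_d)+S$ and $-\varphi(P_d)+S$ have the same height, and the parallelogram law gives
\[
\hh(\varphi(P_d)+S)=\hh(\varphi(P_d))+\hh(S)\geq\frac{\hh(\varphi(R_d))}{N^2}.
\]
By \eqref{calib}, the right-hand side is at least $c-\e$ for large $d\in\mathcal D$.

For the opposite inequality, choose $\varphi\neq0$ with $\lambda(\varphi)/N^2<c+\e$.
Then $\hh(\varphi(P_d))<c+\e$ for large $d\in\mathcal D$.
Only finitely many points of $A(K)$ have height less than $c+\e$, and their preimages under $\varphi$ are proper closed subsets of $A$.
So $\varphi(P_d)\notin A(K)$ for large $d\in\mathcal D$, by Theorem \ref{Spec} (1).

(2) Every $K$-morphism $A\to A'$ is constant, so this follows from Theorem \ref{Spec} (5).

(3) By Theorem \ref{Spec} (2), the elements of $K'\setminus K$ of height at most $\kappa(A)$ are values at $P_d$ of finitely many fixed non-constant functions.
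Proposition \ref{Gap} shows that no such element exists for large $d\in\mathcal D$.
\end{proof}

As in \cite[Lemma 6]{PTW}, the Northcott numbers of a tower can be read off from the smallest heights that appear at each step.

\begin{proof}[Proof of Theorem \ref{main}]
If $I$ is finite, let $\kappa$ be the minimum of $1$ and the numbers $\kappa(A_i)$.
Let $J$ consist of the $i\in I$ with $c_i<\infty$, together with $0$ if (3) is required.
If $J$ is empty, then $L=k$ works.
Otherwise, choose a sequence $(i_n)_{n\in\N}$ in $J$ that takes every value infinitely often.

Consider the pairs $(F,A')$, where $F\supset k$ is a number field and $A'$ is an abelian variety over $F$ with $\Hom_{\QB}(A_i,A')=0$ for all $i\in I$.
Up to isomorphism over $F$, there are countably many.
List them as $(F_m,A'_m)_{m\in\N}$, and fix a N\'eron--Tate height on each $A'_m$.

We construct number fields $k=K_0\subset K_1\subset\cdots$ with $K_n\cap k^*=k$.
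Suppose that $K_{n-1}$ is given, and set
\[
\cS_n:=\{A_i\mid i\in I,\ i\leq n,\ i\neq i_n\}\cup\{A'_m\mid m\leq n,\ F_m\subset K_{n-1}\}.
\]
The group $\Gal(\QB/K_{n-1})$ maps onto $\Gal(k^*/k)$.
If $i_n\neq0$, then \eqref{orth} and the choice of the $A'_m$ show that $\Hom_{K_{n-1}}(A_{i_n},A')=0$ for all $A'\in\cS_n$.
We take
\[
K=K_{n-1},\quad K^*=K_{n-1}k^*,\quad c=c_{i_n}+\frac2n,\quad\e=\frac1n,\quad C=n,\quad\cS=\cS_n.
\]
Let $K_n$ be the field given by Proposition \ref{StepG} if $i_n=0$, and by Proposition \ref{StepA} for $A_{i_n}$ otherwise.
The linear disjointness gives $K_n\cap k^*=k$.
We set $L:=\bigcup_nK_n$.

(1) Let $i\in I$ and $n\geq i$. Then
\[
c_i+\frac1n\leq\delta_{A_i}(K_n/K_{n-1})\leq c_i+\frac3n\quad(i_n=i),\qquad\delta_{A_i}(K_n/K_{n-1})\geq n\quad(i_n\neq i).
\]
These numbers are positive, so $A_i(L)_{\rm tors}$ is contained in $A_i(K_{i-1})$ and is finite.
For $C<c_i$, all points of $A_i(L)$ of height less than $C$ lie in a single $A_i(K_n)$, so they are finite in number.
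For $C>c_i$, infinitely many steps contribute a new point of height less than $C$.
Hence $\Nor_{\hh_i}(A_i(L))=c_i$.

(2) The abelian variety $A'$ is the base change of some $A'_m$ with $F_m\subset L$.
For large $n$, we have $A'_m\in\cS_n$, and so $\delta_{A'_m}(K_n/K_{n-1})\geq n$.
This gives (N).

(3) We have $c_0+1/n\leq\delta(K_n/K_{n-1})\leq c_0+3/n$ if $i_n=0$, and $\delta(K_n/K_{n-1})\geq\kappa\geq c_0$ otherwise.
So every element of $L\setminus k$ has positive height, which is at least $c_0$.
For each $C>c_0$, infinitely many of these elements have height less than $C$.
\end{proof}

\subsection{Relation to earlier constructions and open problems}

The towers in \cite{Wi}, \cite{PTW}, and \cite{OS} rest on Silverman's inequality, which bounds the smallest height of a new element from below.
For Theorem \ref{main}, such a bound is not enough.
A new point of height about $c_i$ on $A_i$ brings in new numbers of bounded Weil height.
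We must show that these never form the coordinates of a point on $A_j$ of height less than $C$, where $C$ may be far larger than $c_i$.
This is why Theorem \ref{Spec} describes the elements up to an arbitrary height.
Both primes in $p/q$ are needed for our argument: with one of them alone, the term $m\tau$ would disappear from \eqref{key}.

Our constant $\kappa(A)$ depends on $A$ and is very small.
For this reason we have proved Theorem \ref{main} (3) only for finite families and small $c_0$.
We also make no claim that $L$ is Galois over $k$.

\begin{ques}
\
\begin{enumerate}
\item Does Theorem \ref{main} (3) hold for infinite $I$, with an absolute constant $\kappa$?
\item For given $A$ and $\hh$, what is the set of all pairs $(\Nor_h(L),\Nor_{\hh}(A(L)))$?
\item Does Theorem \ref{Answer} hold with $L/k$ Galois?
\end{enumerate}
\end{ques}

\section{Remarks on the case of rational maps}\label{Dyn}

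Let $\phi\in k(x)$ have degree $D\geq2$, and let $\hh_\phi$ be its canonical height \cite{CS}.
Thus $\hh_\phi\circ\phi=D\hh_\phi$ and $|\hh_\phi-h|\leq C_\phi$ for some constant $C_\phi$, and $\hh_\phi$ vanishes exactly at the preperiodic points.
Question \ref{Q} (1) has the same answer for this height.

\begin{prop}
For every $c\geq0$, there is a field $k\subset L\subset\QB$ such that $\phi$ has finitely many preperiodic points in $\PP^1(L)$ and $\Nor_{\hh_\phi}(\PP^1(L))=c$.
\end{prop}

\begin{proof}
Let $K\supset k$ be a number field, and let $\gamma,\e>0$.
It is enough to find a finite extension $K'/K$ such that the infimum of $\hh_\phi$ on $K'\setminus K$ is within $\e$ of $\gamma$.
Indeed, we can then build a tower with $\gamma=c+2/n$ and $\e=1/n$ at the $n$-th step, as in the proof of Theorem \ref{main}.

Choose an iterate $\pi$ of $\phi$ of degree $r>C_\phi/\e$.
Apply Theorem \ref{Spec} to $\pi:\PP^1\to\PP^1$ with $\tau=\gamma r$, and put $K':=K(P_d)$.
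For large $d$, we have $P_d\in K'\setminus K$ and
\[
\hh_\phi(P_d)=\hh_\phi(\theta_d)/r\leq\gamma+\e.
\]

Let $F\in K(x)$ have degree $m\geq1$.
At most $rm$ points lie in a fiber of $\pi$ that contains a pole of $F$.
So there is an integer $a$ with $0\leq a\leq rm$ such that no fiber of $\pi$ contains both a zero and a pole of $F-a$.
The norm of $F-a$ under $\pi$ then has degree exactly $m$.
For large $d$, its value at $\theta_d$ is a product of $r$ conjugates of $F(P_d)-a$.
Proposition \ref{Pade} (2) now gives
\[
\liminf_{d\to\infty}h(F(P_d))\geq\gamma m-\log(2rm).
\]
For a non-constant $f\in K(x)$, apply this to $F=\phi^s\circ f$, where $\phi^s$ is the $s$-th iterate.
Dividing by $D^s$ and letting $s\to\infty$, we obtain $\liminf_{d\to\infty}\hh_\phi(f(P_d))\geq\gamma\deg f\geq\gamma$.
By Theorem \ref{Spec} (2), it follows that $\hh_\phi\geq\gamma-\e$ on $K'\setminus K$ for large $d$.
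\end{proof}

\end{document}
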